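\documentclass[reqno]{amsart}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\semi}{\mathsf{s}}
\newcommand{\nilp}{\mathsf{n}}
\newcommand{\gen}{\mathsf{gen}}
\newcommand{\mx}{\mathsf{max}}
\newcommand{\sm}{\mathsf{sm}}
\newcommand{\prin}{\mathsf{pr}}
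\newcommand{\too}{\longrightarrow}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mtheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Closed principal slices]{Closed principal slices and Hartogs extension\\ for Hamiltonian actions of reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crooks, Goldin, and Loizides attach a symplectic slice to the principal decomposition class of a Hamiltonian space $M$ for a complex reductive group. Its saturation often misses a hypersurface of $M$. We extend their principal slice theorem to a \textit{closed} symplectic slice of the same dimension, cut out by a single Slodowy slice. Each connected component of this slice saturates the entire locus where the moment map meets orbits of maximal dimension, and every holomorphic function on that locus extends to $M$. No Stein, affine, or properness hypothesis is needed. The main tool is a sharp estimate for arbitrary moment maps: the orbit dimension drops by $2k$ only in codimension at least $k$, and at least $k+1$ if $M$ is Stein or quasi-affine. As an application, a Stein or affine Hamiltonian space is determined by its closed principal slice.
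\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Context}
A connected Hamiltonian space for a compact connected Lie group has a principal slice. This is a connected symplectic submanifold with dense saturation, on which the residual symmetry is abelian \cite[Theorem 3.1]{LMTW}. Several counterparts are known for a complex reductive group $G$. Knop \cite{Knop} and Losev \cite{Losev1} developed algebraic versions of the Guillemin--Sternberg cross-sections \cite{GS}, including one attached to the generic centralizer of the semisimple part of the moment map. More recently, Crooks--Goldin--Loizides \cite{CGL} proved a principal slice theorem in both the holomorphic and algebraic categories, with a decomposition class in place of the principal stratum.

Both of these principal constructions take place where a certain discriminant of the moment map is non-zero. They therefore discard a hypersurface whenever the discriminant has a zero, and then cannot recover the Hamiltonian space or its functions. In the Lie algebra itself, one crosses the discriminant by using Kostant's section \cite{Kostant} or Katsylo's sections of sheets \cite{Katsylo}; see \cite{Fruh} for recent work on centralizers over non-singular sheets. Pre-images of Slodowy slices under moment maps are also known to be symplectic and transverse to orbits \cite{Bielawski,CR}. The difficulty is to control what their saturations miss. A moment map need not be flat over its image, so codimension estimates in the Lie algebra do not pull back.

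\subsection{Objectives}
We have three aims, each for an arbitrary connected Hamiltonian $G$-space.
\begin{itemize}
\item[\textup{(i)}] Continue the principal slice theorem of \cite{CGL} across the discriminant, as far as is possible.
\item[\textup{(ii)}] Bound the locus that remains uncovered, and show that functions extend over it.
\item[\textup{(iii)}] Recover Stein and affine Hamiltonian spaces from the resulting slice.
\end{itemize}

\subsection{Analogies}
The table below places our slice beside that of \cite{CGL}. Its notation is explained in the next two subsections.

\medskip
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
 & \textbf{Principal slice of \cite{CGL}} & \textbf{Closed principal slice}\\
\hline
indexed by & decomposition class $\D_M$ & nilpotent orbit $\cO_M$\\
\hline
codimension in $M$ & $2d$ & $2d$\\
\hline
saturation & $\mu^{-1}(\D_M)$ & $M_{\mx}\supset\mu^{-1}(\D_M)$\\
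\hline
closed in $M$ & not in general & always\\
\hline
connected when $G=\GL_m$ & not in general & always\\
\hline
functions on the saturation extend & not in general & always\\
\hline
determines a Stein or affine $M$ & no & yes\\
\hline
\end{tabular}
\end{center}
\medskip

\subsection{The principal slice over a decomposition class}
Let $G$ be a connected complex reductive algebraic group with Lie algebra $\g\cong\g^*$. Let $M$ be a holomorphic Hamiltonian $G$-space or a Hamiltonian $G$-variety, with moment map $\mu:M\too\g$. Such spaces are always taken to be non-empty, connected, smooth, and symplectic. Following \cite{CGL}, a \textit{Poisson slice} in $\g$ is a Poisson transversal, and a \textit{symplectic slice} in $M$ is a symplectic submanifold transverse to the $G$-orbits.

Write $x=x_{\semi}+x_{\nilp}$ for the Jordan decomposition. A Levi subalgebra $\fl\subset\g$ and a nilpotent orbit $\cO\subset\fl$ determine the \textit{decomposition class}
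\[\D_{\fl,\cO}\coloneqq G(\z(\fl)_{\gen}+\cO),\qquad\text{where }\z(\fl)_{\gen}\coloneqq\{z\in\z(\fl):\g_z=\fl\}.\]
The result that we strengthen is \cite[Main Theorem 1]{CGL}.

\begin{theorem}[Crooks--Goldin--Loizides]\label{thm:CGL}
There is a unique decomposition class $\D_M=\D_{\fl,\cO}$ whose pre-image is open and dense in $M$. It has the following properties.
\begin{itemize}
\item[\textup{(i)}] For $x\in\D_M$, the group $[G_{x_{\semi}},G_{x_{\semi}}]^{\circ}_{x_{\nilp}}$ fixes $\mu^{-1}(x)$ pointwise.
\item[\textup{(ii)}] For $e_0\in\cO$, the set $\mu^{-1}(e_0+\z(\fl)_{\gen})$ is a symplectic slice with saturation $\mu^{-1}(\D_M)$. It is a Hamiltonian space for the stabilizer of $e_0$ in the Levi subgroup $L$ integrating $\fl$, possibly disconnected.
\end{itemize}
\end{theorem}

\subsection{Main results}\label{sub:main}
Let $2d$ be the largest dimension of an adjoint orbit in $\mu(M)$. For $k\geq1$, set
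\[M_k\coloneqq\{p\in M:\dim G\mu(p)\leq 2d-2k\},\qquad M_{\mx}\coloneqq M\setminus M_1.\]
Write $\D_M=\D_{\fl,\cO}$, and let $\cO_M\coloneqq\Ind_{\fl}^{\g}(\cO)$ be the induced nilpotent orbit. Choose an $\mathfrak{sl}_2$-triple $(e,h,f)$ with $e\in\cO_M$, and let $Q\subset G$ be its centralizer. We call
\[Y\coloneqq\mu^{-1}(e+\g_f)\]
the \textit{closed principal slice} of $M$. The \textit{components} of $\mu$ are the functions $\mu^{\xi}\coloneqq\langle\mu,\xi\rangle$ for $\xi\in\g$.

Our first result combines Theorem \ref{thm:hartogs} with Propositions \ref{prop:saturation}, \ref{prop:components}, \ref{prop:commute}, and \ref{prop:trivial}.

\begin{mtheorem}[Closed principal slices]\label{mt:slice}
Let $M$ be a holomorphic Hamiltonian $G$-space (resp. Hamiltonian $G$-variety).
\begin{itemize}
\item[\textup{(i)}] The set $Y$ is a closed, $Q$-invariant symplectic slice of codimension $2d$, and $GY=M_{\mx}\supset\mu^{-1}(\D_M)$.
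\item[\textup{(ii)}] Every holomorphic (resp. regular) function on $GY$ extends to $M$.
\item[\textup{(iii)}] The group $Q$ permutes the connected components of $Y$ transitively, so that each has saturation $M_{\mx}$. If $G=\GL_m$, or if $\mu(M)$ contains a regular semisimple element, then $Y$ is connected.
\item[\textup{(iv)}] The components of $\mu$ Poisson-commute on $Y$. If they Poisson-commute on $\mu^{-1}(S)$ for any other Poisson slice $S\subset\g$, then $G\mu^{-1}(S)\subset GY$.
\item[\textup{(v)}] For $x\in\mu(M_{\mx})$, the annihilator $\n(x)$ of the Zariski tangent space $T_x\ol{\D_M}$ satisfies $[\g_x,\g_x]\subset\n(x)\subset\g_x$. The connected subgroup with Lie algebra $\n(x)$ fixes $\mu^{-1}(x)$ pointwise. For $x\in\D_M$, it is the group in Theorem \ref{thm:CGL}(i).
\end{itemize}
\end{mtheorem}

Part (ii) holds even when $M\setminus GY$ is a hypersurface. Our second result says when this can happen. It is proved as Theorem \ref{thm:estimate}, Corollary \ref{cor:better}, and Proposition \ref{prop:criterion}.

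\begin{mtheorem}[Dimension estimates]\label{mt:estimate}
Let $M$ be as above, and let $k\geq1$.
\begin{itemize}
\item[\textup{(i)}] We have $\codim M_k\geq k$.
\item[\textup{(ii)}] We have $\codim M_k\geq k+1$ if holomorphic functions separate the points of $M$ (e.g. $M$ is Stein or quasi-affine), or if $\D_M$ consists of semisimple elements.
\item[\textup{(iii)}] Fix $(\fl,\cO)$. The inequality $\codim M_1\geq2$ holds for all $M$ with $\D_M=\D_{\fl,\cO}$ if and only if the singular locus of the normalization of $\ol{\cO}$ has codimension greater than two.
\end{itemize}
\end{mtheorem}

Here the empty set has infinite codimension. The third result is proved in Section \ref{sub:reconstruction}.

\begin{mtheorem}[Reconstruction from the slice]\label{mt:reconstruction}
Let $M$ be a holomorphic Hamiltonian $G$-space (resp. Hamiltonian $G$-variety).
\begin{itemize}
\item[\textup{(i)}] Restriction is a Poisson algebra isomorphism from the $G$-invariant holomorphic (resp. regular) functions on $M$ to the $Q$-invariant ones on $Y$ that Poisson-commute with all components of $\mu|_Y$.
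\item[\textup{(ii)}] Let $(M',\mu')$ be a second such space with $\cO_{M'}=\cO_M$, and set $Y'\coloneqq(\mu')^{-1}(e+\g_f)$. Suppose that $M$ and $M'$ are Stein (resp. affine). Then every $Q$-equivariant symplectomorphism $\varphi:Y\too Y'$ with $\mu'\circ\varphi=\mu$ extends uniquely to an isomorphism $M\too M'$ of Hamiltonian $G$-spaces (resp. $G$-varieties).
\end{itemize}
\end{mtheorem}

\begin{example}\label{ex:sharp}
Let $G=\GL_{k+1}$ act on $M=T^*\IC^{k+1}$, with $\mu(v,w)=v\otimes w$ for a vector $v$ and covector $w$. Then $d=k$,
\[\mu^{-1}(\D_M)=\{w(v)\neq0\},\qquad\text{and}\qquad M_{\mx}=\{v\neq0\text{ and }w\neq0\}.\]
The function $1/w(v)$ does not extend to $M$. The affine varieties $M$ and $\mu^{-1}(\D_M)$ are not isomorphic, although Theorem \ref{thm:CGL} assigns the same slice to both. For $k=1$, that slice has two components. Thus Main Theorem \ref{mt:slice}(ii), Main Theorem \ref{mt:reconstruction}, and connectedness all fail for it.

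In this example $M_k=\mu^{-1}(0)$ has codimension $k+1$. For $M=T^*\mathbb{P}^k$, the set $M_k$ is the zero section and has codimension $k$. Both bounds in Main Theorem \ref{mt:estimate} are therefore attained for every $k$.
\end{example}

\begin{remark}
Several ingredients have antecedents. Main Theorem \ref{mt:estimate}(i) extends the semismallness of the Springer resolution to all moment maps. Like the classical argument \cite[Section 3.3]{CG}, our proof uses the isotropy of the intersection of a nilpotent orbit with a Borel subalgebra. Related estimates are Kaledin's semismallness theorem for symplectic resolutions \cite{Kaledin} and Losev's equidimensionality theorem for $M\too\g/\!/G$ when $M$ is affine \cite{Losev2}. The latter concerns the fibers of that map rather than the sets $M_k$.

The reduction in Section \ref{sub:reduction} follows Losev's strategy in \cite{Losev1}. Lemma \ref{lem:product} is a local substitute for his structure theorem for affine central-nilpotent Hamiltonian varieties. Proposition \ref{prop:katsylo} is a version for orbit covers of results of Borho--Kraft \cite{BK} and Katsylo \cite{Katsylo}, and Proposition \ref{prop:trivial} uses an argument of Duflo--Vergne \cite{DV}. The central new statements are the extension theorem and the dimension estimates.

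One feature of Theorem \ref{thm:CGL} is not retained. The stabilizers $G_x$ vary along $\mu(Y)$, so the action of the single group $L_{e_0}$ is replaced by that of $Q$ together with the commuting flows of the components of $\mu$.
\end{remark}

\subsection{Organization}
Section \ref{sec:prelim} fixes conventions and lists the standard facts that we use. The basic dimension estimate is proved in Section \ref{sec:estimates}. Section \ref{sec:extension} contains the extension theorem and the rest of Main Theorem \ref{mt:estimate}. In Section \ref{sec:slice}, we study $Y$ and finish the proofs of Main Theorems \ref{mt:slice} and \ref{mt:reconstruction}.

\section{Preliminaries}\label{sec:prelim}
This section collects background material. Manifolds are complex, Hausdorff, and second countable. Analytic subsets are closed and reduced, and $Z_{\sm}$ denotes the smooth locus of $Z$. We treat a Hamiltonian $G$-variety as a holomorphic Hamiltonian $G$-space, and mention the algebraic category only where an extra argument is needed.

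\subsection{Hamiltonian actions and slices}\label{sub:ham}
Fix a non-degenerate, invariant, symmetric form $\langle\cdot,\cdot\rangle$ on $\g$. For each Levi subalgebra $\fl$, the decomposition $\g=\z(\fl)\oplus[\fl,\fl]\oplus\fl^{\perp}$ is orthogonal. Let $(M,\omega,\mu)$ be a Hamiltonian $G$-space of dimension $2n$, and put $\xi p\coloneqq\frac{\dd}{\dd t}\big|_{t=0}\exp(t\xi)p$. The moment map is equivariant and satisfies
\begin{equation}\label{eq:moment}
\omega(\xi p,v)=\langle\xi,\dd\mu_p(v)\rangle,\qquad\xi\in\g,\ v\in T_pM.
\end{equation}
In particular, $\ker\dd\mu_p$ is the $\omega$-orthogonal of $\g p$, and the image of $\dd\mu_p$ is $\g_p^{\perp}$.

A Poisson slice $S\subset\g$ has a Poisson structure whose leaves are the components of its intersections with adjoint orbits. The map $\mu$ is transverse to $S$, the pre-image $\mu^{-1}(S)$ is a symplectic slice, and $\mu:\mu^{-1}(S)\too S$ is Poisson; see \cite[Lemma 7]{FM} and \cite[Section 3.2]{CGL}. The action map $G\times\mu^{-1}(S)\too M$ is thus a submersion. An example of a Poisson slice is the open subset
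\[\fl^{\prin}\coloneqq\{y\in\fl:\g_{y_{\semi}}\subset\fl\}=\{y\in\fl:\ad_y\text{ is invertible on }\fl^{\perp}\}\]
of a Levi subalgebra \cite[Section 6.5]{CGL}.

\subsection{Decomposition classes and nilpotent orbits}\label{sub:classes}
Let $\N\subset\g$ be the nilpotent cone, and put $\z_x\coloneqq\z(\g_{x_{\semi}})$ for $x\in\g$. We use the following results.
\begin{itemize}
\item[(D1)] The decomposition classes partition $\g$ into finitely many smooth, irreducible, locally closed subvarieties. They correspond to conjugacy classes of pairs $(\fl,\cO)$. For $x$ in a class $\D$, one has $T_x\D=[\g,x]\oplus\z_x$. See \cite{BK}, \cite[Corollary 3.8.1]{Broer}, and \cite[Sections 4.1 and 4.3]{CGL}.
\item[(D2)] Let $\fu(\p)$ be the nilradical of a parabolic subalgebra with Levi factor $\fl$. Then $\ol{\D_{\fl,\cO}}=G(\z(\fl)+\ol{\cO}+\fu(\p))$ \cite{Borho}. This is a cone, and it meets $\N$ in $G(\ol{\cO}+\fu(\p))$. The latter is the closure of an orbit $\Ind_{\fl}^{\g}(\cO)$ of dimension $\dim\cO+\dim(\g/\fl)$ \cite[Theorem 7.1.1]{CM}. Every orbit in $\D_{\fl,\cO}$ has this same dimension.
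\item[(D3)] The normalization of a nilpotent orbit closure has rational Gorenstein singularities, and the symplectic form of the orbit extends to a regular $2$-form on any resolution \cite{Panyushev,Beauville}.
\end{itemize}

Let $Z\subset M$ be an irreducible, $G$-invariant analytic subset. The Zariski closure of $\mu(Z)$ is irreducible, so exactly one decomposition class $\D_Z$ meets it in a dense subset. Then $\mu(Z)\subset\ol{\D_Z}$, and $Z\setminus\mu^{-1}(\D_Z)$ is a proper analytic subset of $Z$. Let $2d(Z)$ be the dimension of the orbits in $\D_Z$. By semicontinuity, it is the largest dimension of an orbit in $\mu(Z)$.

Taking $Z=M$ gives $\mu^{-1}(\D_M)\subset M_{\mx}$ and $\dim\cO_M=2d$. Each $M_k$ is a proper, $G$-invariant analytic subset of $M$. In particular, $M_{\mx}$ is open, dense, and connected.

\subsection{Slodowy slices}\label{sub:slodowy}
Let $(e,h,f)$ be an $\mathfrak{sl}_2$-triple, possibly zero, with centralizer $Q$. The Slodowy slice $\cS=e+\g_f$ is a Poisson slice of codimension $\dim Ge$, so the action map $G\times\cS\too\g$ is smooth; see \cite{GG} and \cite[Section 3.7]{CGL}. Let $\lambda:\IC^{\times}\too G$ be the cocharacter with derivative $-h$. The maps $x\mapsto t^2\Ad_{\lambda(t)}(x)$ preserve $\cS$ and contract it to $e$ as $t\to0$. The open set $G\cS$ is therefore stable under dilation, and
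\begin{equation}\label{eq:cone}
e\in\ol{\IC^{\times}Gx}\quad\Longrightarrow\quad x\in G\cS.
\end{equation}
The group $Q$ preserves $\cS$ and commutes with $\lambda$. It meets every component of $G_e$ \cite[Lemma 3.7.3]{CM}.

\section{Dimension estimates for moment maps}\label{sec:estimates}
We now prove Main Theorem \ref{mt:estimate}(i), together with a refinement along the zeros of an invariant function. The idea is to measure the rank of $\omega$ on the pre-image of a Borel subalgebra, and to use that this rank cannot increase on passing to an analytic subset. Fix a Borel subgroup $B=TU$ with Lie algebra $\fb=\ft\oplus\fu$.

\subsection{Forms on analytic subsets}
We say that a holomorphic form \textit{vanishes on} an analytic subset $Z$ if its pullback to $Z_{\sm}$ is zero.

\begin{lemma}\label{lem:forms}
Let $\alpha$ be a holomorphic form on a manifold $P$, and let $Z\subset P$ be an analytic subset.
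\begin{itemize}
\item[\textup{(i)}] If $\alpha$ vanishes on $Z$, then it vanishes on every analytic subset of $Z$. Moreover, $\psi^*\alpha=0$ for every holomorphic map $\psi$ from a manifold to $P$ with image in $Z$.
\item[\textup{(ii)}] Suppose that $Z$ is irreducible, and that $\theta$ is a holomorphic function on $P$ with $\theta|_Z\not\equiv0$. If $\dd\theta\wedge\alpha$ vanishes on $Z$, then $\alpha$ vanishes on $Z\cap\theta^{-1}(0)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\pi:\widetilde Z\too Z$ be a resolution of singularities. For each irreducible analytic subset $Z'\subset Z$, some irreducible component $E$ of $\pi^{-1}(Z')$ maps onto $Z'$, and this map is generically a submersion. If $\pi^*\alpha$ vanishes on $E$, it follows that $\alpha$ vanishes on $Z'$.

In (i) we have $\pi^*\alpha=0$, which gives the first assertion. For the second, assume that the domain of $\psi$ is connected, and let $Z'$ be the smallest analytic subset containing its image. A dense open subset of the domain maps into $Z'_{\sm}$, so $\psi^*\alpha=0$.

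In (ii), let $H$ be an irreducible component of the hypersurface $\{\theta\circ\pi=0\}$. Near a general point of $H$, we have $\theta\circ\pi=t^m$ for a coordinate $t$ defining $H$ and some $m\geq1$. Then $\dd t\wedge\pi^*\alpha=0$, so $\pi^*\alpha$ vanishes on $H$. If $Z'$ is a component of $Z\cap\theta^{-1}(0)$, the set $E$ above lies in some such $H$. By (i), $\pi^*\alpha$ vanishes on $E$.
\end{proof}

\subsection{A two-form on a decomposition class}
Let $\D=\D_{\fl,\cO}$ and $x\in\D$. Using (D1), extend the symplectic form $([\xi,x],[\eta,x])\mapsto\langle x,[\xi,\eta]\rangle$ on $[\g,x]$ to a form $\Omega_x$ on $T_x\D$ with kernel $\z_x$. Then
\begin{equation}\label{eq:Omega}
\Omega_x([\xi,x],v)=\langle\xi,v\rangle,\qquad\xi\in\z_x^{\perp},\ v\in T_x\D.
\end{equation}
For $e_0\in\cO$, the map $G\times\z(\fl)_{\gen}\too\D$ given by $(g,z)\mapsto\Ad_g(z+e_0)$ is a surjective submersion. In the left trivialization of $TG$, it pulls $\Omega$ back to $((\xi,a),(\eta,b))\mapsto\langle z+e_0,[\xi,\eta]\rangle$. Hence $\Omega$ is a $G$-invariant holomorphic $2$-form on $\D$. It need not be closed.

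\begin{lemma}\label{lem:isotropic}
The form $\Omega$ vanishes on $\D\cap\fb$.
\end{lemma}

\begin{proof}
Every element of $\fb$ is $U$-conjugate to one with semisimple part in $\ft$ and nilpotent part in $\fu$. Only finitely many pairs $(\fl',\cO')$ satisfy $\ft\subset\fl'$ and $\D_{\fl',\cO'}=\D$. Partition each $\cO'\cap\fu$ into finitely many smooth irreducible subvarieties $A$. Then $\D\cap\fb$ is the union of the images of the maps
\[U\times\z(\fl')_{\gen}\times A\too\D,\qquad(g,z,y)\mapsto\Ad_g(z+y).\]
One of these maps dominates any given irreducible component of $\D\cap\fb$. It therefore suffices to show that each of them pulls $\Omega$ back to zero. By invariance, we may work at a point $(1,z,y)$.

Put $x=z+y$. The image of the differential is $[\fu,x]+\z_x+T_yA\subset\fb$. The summand $\z_x$ is the kernel of $\Omega_x$. Since $\fu=\fb^{\perp}\subset\z_x^{\perp}$, Equation \eqref{eq:Omega} shows that $[\fu,x]$ is $\Omega_x$-orthogonal to the whole image. On $T_y\cO'=[\fl',y]=[\fl',x]$, the form $\Omega_x$ is the symplectic form of $\cO'$. Finally, a nilpotent orbit meets the nilradical of a Borel subalgebra in a Lagrangian subvariety \cite[Theorem 3.3.7]{CG}. Applying this to $\fb\cap\fl'\subset\fl'$ and using Lemma \ref{lem:forms}(i), we find that $T_yA$ is isotropic.
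\end{proof}

\subsection{The pre-image of a Borel subalgebra}
For an irreducible analytic subset $\Lambda\subset M$, let $2\rho(\Lambda)$ be the largest rank of $\omega$ on a tangent space of $\Lambda_{\sm}$. Thus $\omega^j$ vanishes on $\Lambda$ exactly when $j>\rho(\Lambda)$.

\begin{proposition}\label{prop:borel}
Let $Z\subset M$ be an irreducible, $G$-invariant analytic subset. Let $\Lambda\subset\mu^{-1}(\fb)$ be an irreducible, $B$-invariant analytic subset with $G\Lambda=Z$.
\begin{itemize}
\item[\textup{(i)}] We have $\rho(\Lambda)\geq n-\codim Z-d(Z)$.
\item[\textup{(ii)}] If $Z=M$, then $\omega^{n-d+1}$ vanishes on $\Lambda$. So does $\dd\theta\wedge\omega^{n-d}$, for every $G$-invariant holomorphic function $\theta$ on $M$.
\end{itemize}
\end{proposition}

\begin{proof}
On the $G$-invariant manifold $Z'\coloneqq Z_{\sm}\cap\mu^{-1}(\D_Z)$, consider the $2$-form
\[\omega'\coloneqq\omega|_{Z'}-(\mu|_{Z'})^*\Omega.\]
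Since $G\Lambda=Z$, the set $\Lambda\cap Z'$ is open and dense in $\Lambda$. Apply Sard's theorem to the surjection $G\times\widetilde\Lambda\too Z$, where $\widetilde\Lambda$ is a resolution of $\Lambda$. We obtain a dense open set of points $p\in\Lambda_{\sm}\cap Z'$ at which $T_pZ=T_p\Lambda+\g p$. Fix such a point, and put
\[x\coloneqq\mu(p),\qquad V\coloneqq\{\xi p:\xi\in\z_x^{\perp}\}\subset T_pZ.\]
We make four observations.
\begin{itemize}
\item[(a)] The space $V$ lies in the kernel of $\omega'_p$, by \eqref{eq:moment} and \eqref{eq:Omega}.
\item[(b)] We have $\dim V\geq2d(Z)$, because $\dd\mu_p(V)=[\z_x^{\perp},x]=[\g,x]$.
\item[(c)] We have $T_pZ=T_p\Lambda+V$. Indeed, $x_{\semi}$ lies in a Cartan subalgebra of $\g$ contained in $\fb$, and this Cartan subalgebra contains $\z_x$. As $\Lambda$ is $B$-invariant, $\z_xp\subset T_p\Lambda$.
\item[(d)] The forms $\omega$ and $\omega'$ agree on $T_p\Lambda$, by Lemmas \ref{lem:isotropic} and \ref{lem:forms}(i).
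\end{itemize}
By (a), (c), and (d), the rank of $\omega$ on $T_p\Lambda$ equals the rank of $\omega'_p$ on $T_pZ$. The rank of $\omega$ on $T_pZ$ is at least $2n-2\codim Z$, and $\Omega_x$ has rank $2d(Z)$. This proves (i).

Now let $Z=M$. Both $\omega'_p$ and $\dd\theta_p$ are pulled back from $T_pM/V$, which has dimension at most $2(n-d)$ by (b). Hence $(\omega'_p)^{n-d+1}=0$ and $\dd\theta_p\wedge(\omega'_p)^{n-d}=0$. Part (ii) follows from (d) and continuity.
\end{proof}

\subsection{The basic estimate}

\begin{theorem}\label{thm:estimate}
Let $Z\subset M$ be an irreducible, $G$-invariant analytic subset.
\begin{itemize}
\item[\textup{(i)}] We have $\codim Z\geq d-d(Z)$.
\item[\textup{(ii)}] If a $G$-invariant holomorphic function $\theta\not\equiv0$ on $M$ is zero on $Z$, then $\codim Z\geq d-d(Z)+1$.
\end{itemize}
In particular, $\codim M_k\geq k$ and $\codim(M_k\cap\theta^{-1}(0))\geq k+1$ for every $G$-invariant $\theta\not\equiv0$.
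\end{theorem}

\begin{proof}
Let $A\subset M$ be a $B$-invariant analytic subset. Then $G\times_BA$ is an analytic subset of $G/B\times M$, so $GA$ is analytic by the proper mapping theorem. The same holds for each of the countably many irreducible components of $A$, as these are $B$-invariant. If $GA$ is irreducible, Baire's theorem therefore gives a component of $A$ with saturation $GA$.

Since $G\mu^{-1}(\fb)=M$, there is an irreducible component $\Lambda$ of $\mu^{-1}(\fb)$ with $G\Lambda=M$. Since $G(\Lambda\cap Z)=Z$, there is an irreducible component $\Lambda_Z$ of $\Lambda\cap Z$ with $G\Lambda_Z=Z$. Proposition \ref{prop:borel} and Lemma \ref{lem:forms}(i) give
\[n-\codim Z-d(Z)\leq\rho(\Lambda_Z)\leq\rho(\Lambda)\leq n-d,\]
which proves (i).

In (ii), we have $\theta|_{\Lambda}\not\equiv0$ because $G\Lambda=M$. Proposition \ref{prop:borel}(ii) and Lemma \ref{lem:forms} show that $\omega^{n-d}$ vanishes on $\Lambda\cap\theta^{-1}(0)$, and hence on $\Lambda_Z$. Thus $\rho(\Lambda_Z)\leq n-d-1$, which proves (ii). For the final assertion, apply (i) and (ii) to irreducible components, which are invariant because $G$ is connected.
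\end{proof}

\section{Extension of functions}\label{sec:extension}
In this section, we prove Main Theorem \ref{mt:slice}(ii) and complete the proof of Main Theorem \ref{mt:estimate}. Theorem \ref{thm:estimate}(ii) controls $M_1$ along the discriminant. Away from the discriminant, a cross-section reduces matters to a moment map with nilpotent values, and we begin with that case.

\subsection{Nilpotent moment maps}\label{sub:nilpotent}
Let $H$ be a connected semisimple group with Lie algebra $\h$. Let $(N,\omega,\nu)$ be a Hamiltonian $H$-space such that $\nu(N)$ consists of nilpotent elements. The Zariski closure of $\nu(N)$ is then the closure of one nilpotent orbit $\cO$, and $N_{\mx}=\nu^{-1}(\cO)$. Write $\Omega$ for the symplectic form of $\cO$ and $X$ for the normalization of $\ol{\cO}$. The variety $X$ is a finite union of even-dimensional orbits, with $\cO$ as the open orbit.

\begin{lemma}\label{lem:product}
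Each point of $N$ has a neighborhood $F\times F'$, where $F$ and $F'$ are polydiscs and $\dim F=\dim\cO$, with the following properties.
\begin{itemize}
\item[\textup{(i)}] The map $\nu$ is the composite of the projection to $F$, a holomorphic map $\tilde\nu:F\too X$, and $X\too\ol{\cO}$.
\item[\textup{(ii)}] Put $F^{\circ}\coloneqq\tilde\nu^{-1}(\cO)$. For each $b\in F'$, the set $F^{\circ}\times\{b\}$ lies in one $H$-orbit, and this orbit is a finite cover of $\cO$.
\item[\textup{(iii)}] The map $\tilde\nu$ is a local biholomorphism at every point of $\tilde\nu^{-1}(X_{\sm})$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $R\too\ol{\cO}$ be a projective resolution that is an isomorphism over $\cO$. The lift $N_{\mx}\too R$ of $\nu$ is a meromorphic map on $N$, since the closure of its graph is an irreducible component of $N\times_{\ol{\cO}}R$. It is therefore holomorphic outside an analytic subset of codimension at least two. By (D3) and Hartogs' theorem, $\nu^*\Omega$ extends from $N_{\mx}$ to a holomorphic $2$-form $\beta$ on $N$. Define an endomorphism $\Pi$ of $TN$ by $\omega(\Pi v,w)=\beta(v,w)$.

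Let $q\in N_{\mx}$ and $x=\nu(q)$. The dimension of $\h q$ is the rank of $\dd\nu_q$, which is at most $\dim\cO$. The surjection $\dd\nu_q:\h q\too T_x\cO$ is thus an isomorphism. It follows that $\h_q=\h_x$ and that $T_qN=\h q\oplus\ker\dd\nu_q$, an $\omega$-orthogonal sum. By \eqref{eq:moment}, $\Pi_q$ is the projection onto the first summand.

By continuity, $\Pi^2=\Pi$ on all of $N$. The image and kernel of $\Pi$ are therefore complementary subbundles. They are involutive and $\omega$-orthogonal, and $\dd\nu$ kills $\ker\Pi$, because these statements hold on $N_{\mx}$. The Frobenius theorem gives neighborhoods $F\times F'$ with $TF=\operatorname{im}\Pi$ and $TF'=\ker\Pi$, on which $\nu$ factors through $F$. Regular functions on $X$ pull back to locally bounded holomorphic functions on the pre-image of $\cO$ in $F$. Riemann's extension theorem then provides $\tilde\nu$, proving (i).

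The $H$-orbits in $N_{\mx}$ are the leaves of $\operatorname{im}\Pi$, and $F^{\circ}\times\{b\}$ is a connected integral manifold. The equality $\h_q=\h_x$ gives $H_x^{\circ}\subset H_q\subset H_x$. This proves (ii).

Finally, $\Omega$ extends to $X_{\sm}$ because $X\setminus\cO$ has codimension at least two. Its pullback under $\tilde\nu$ agrees with the restriction of $\beta$ to $F\times\{b\}$. This restriction equals that of $\omega$, and it is non-degenerate because $TF$ and $TF'$ are orthogonal. Since $\dim F=\dim X$, we obtain (iii).
\end{proof}

We also need an elementary fact about extension with parameters.

\begin{lemma}\label{lem:parameters}
Let $A$ be a proper analytic subset of a connected manifold $P$, and let $P'$ be a manifold. Suppose that $u$ is holomorphic on $(P\setminus A)\times P'$, and that $u(\cdot,b)$ extends holomorphically to $P$ for every $b\in P'$. Then $u$ extends holomorphically to $P\times P'$.
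\end{lemma}

\begin{proof}
Around a point of $A$, choose a closed coordinate polydisc $\Delta\times\Delta'$ such that $\Delta$ is one-dimensional and $\partial\Delta\times\Delta'$ misses $A$. Let $K\subset P'$ be compact. By the maximum principle in the first variable, $|u|$ is bounded on $((\Delta\times\Delta')\setminus A)\times K$ by its maximum on $\partial\Delta\times\Delta'\times K$. Now apply Riemann's extension theorem.
\end{proof}

\begin{proposition}\label{prop:nilpotent}
Let $N$ be as above.
\begin{itemize}
\item[\textup{(i)}] Every holomorphic function on $N_{\mx}$ extends to $N$.
\item[\textup{(ii)}] If holomorphic functions separate the points of $N$, then $\codim N_k\geq2k$.
\item[\textup{(iii)}] If the singular locus of $X$ has codimension greater than two, then $\codim N_1\geq2$.
\end{itemize}
\end{proposition}

\begin{proof}
We work in a neighborhood $F\times F'$ from Lemma \ref{lem:product}. Let $u$ be holomorphic on $N_{\mx}$, and fix $b\in F'$. The orbit containing $F^{\circ}\times\{b\}$ covers $\cO$ with some finite degree $m$. The elementary symmetric functions of the values of $u$ on the fibers of this cover are holomorphic on $\cO$. They extend to the normal space $X$, since $X\setminus\cO$ has codimension at least two. Hence there are holomorphic functions $c_1,\ldots,c_m$ on $X$ such that
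\begin{equation}\label{eq:integral}
u(a,b)^m+c_1(\tilde\nu(a))\,u(a,b)^{m-1}+\cdots+c_m(\tilde\nu(a))=0,\qquad a\in F^{\circ}.
\end{equation}
The function $u(\cdot,b)$ is therefore bounded near every point of $F$, and so extends to $F$. Lemma \ref{lem:parameters} gives (i).

If $u$ is holomorphic on $N$, then \eqref{eq:integral} holds for all $a\in F$. Thus $u(\cdot,b)$ takes finitely many values on each fiber of $\tilde\nu$, and is constant on its connected components. Under the hypothesis of (ii), the fibers of $\tilde\nu$ must then be discrete. Let $X_k\subset X$ be the union of the orbits of codimension at least $2k$. We have $N_k\cap(F\times F')=\tilde\nu^{-1}(X_k)\times F'$ and $\dim\tilde\nu^{-1}(X_k)\leq\dim X_k\leq\dim F-2k$. This proves (ii).

In (iii), the singular locus of $X$ lies in $X_2$. Lemma \ref{lem:product}(iii) shows that $N_1\setminus N_2$ has codimension at least two. The same is true of $N_2$, by Theorem \ref{thm:estimate}.
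\end{proof}

\subsection{The complement of the discriminant}\label{sub:reduction}
We return to $M$, with $\D_M=\D_{\fl,\cO}$. The polynomial $\det(s-\ad_x)$ vanishes to order $\dim\g_{x_{\semi}}$ at $s=0$. Let $\delta(p)$ be the coefficient of $s^{\dim\fl}$ in $\det(s-\ad_{\mu(p)})$. This \textit{discriminant} $\delta$ is a $G$-invariant holomorphic function on $M$, with no zeros on $\mu^{-1}(\D_M)$. The lower coefficients are identically zero on $M$. Hence
\begin{equation}\label{eq:disc}
\dim\g_{\mu(p)_{\semi}}\geq\dim\fl\quad\text{for all }p\in M,\quad\text{with equality if and only if }\delta(p)\neq0.
\end{equation}

\begin{lemma}\label{lem:reduction}
Suppose that $\delta(p)\neq0$. After replacing $(\fl,\cO)$ with a conjugate, there is a connected, $L$-invariant symplectic slice $N\subset M$ through $p$ with the following properties.
\begin{itemize}
\item[\textup{(i)}] The moment map $\nu$ of $H\coloneqq[L,L]$ on $N$ has Zariski-dense image in $\ol{\cO}$.
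\item[\textup{(ii)}] The submersion $G\times N\too M$ pulls $M_k$ back to $G\times N_k$ for all $k$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $L'\coloneqq G_{\mu(p)_{\semi}}$, with Lie algebra $\fl'$. Let $N$ be the connected component of $\mu^{-1}((\fl')^{\prin})$ through $p$. It is a symplectic slice, and it is invariant under the connected group $L'$. For $q\in N$, we have $\g_{\mu(q)_{\semi}}\subset\fl'$, and \eqref{eq:disc} forces equality. Thus $\mu(q)_{\semi}\in\z(\fl')_{\gen}$.

The moment map $\nu$ of $H'\coloneqq[L',L']$ is the projection of $\mu$ to $[\fl',\fl']$, so $\nu(q)=\mu(q)_{\nilp}$. Let $\cO'$ be the nilpotent orbit that is dense in the Zariski closure of $\nu(N)$. The open set $G\nu^{-1}(\cO')$ maps into $\D_{\fl',\cO'}$ and meets $\mu^{-1}(\D_M)$. Hence $(\fl',\cO')$ is conjugate to $(\fl,\cO)$, which gives (i). Part (ii) follows from the identities $\dim G\mu(q)=\dim(G/L')+\dim H'\nu(q)$ and $2d=\dim(G/L')+\dim\cO'$.
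\end{proof}

\subsection{The extension theorem}

\begin{theorem}\label{thm:hartogs}
Let $M$ be a holomorphic Hamiltonian $G$-space (resp. Hamiltonian $G$-variety). Every holomorphic (resp. regular) function on $M_{\mx}$ extends to $M$.
\end{theorem}

\begin{proof}
Let $u$ be holomorphic on $M_{\mx}$. Suppose that $\delta(p)\neq0$, and take $N$ from Lemma \ref{lem:reduction}. The function $(g,q)\mapsto u(gq)$ is holomorphic on $G\times N_{\mx}$. It extends to $G\times N$, by Proposition \ref{prop:nilpotent}(i) and Lemma \ref{lem:parameters}. Since $G\times N\too M$ is open, $u$ is bounded near $p$.

By Riemann's extension theorem, $u$ extends to the complement of $M_1\cap\delta^{-1}(0)$. This last set has codimension at least two by Theorem \ref{thm:estimate}, so $u$ extends to $M$. In the algebraic case, a regular function on $M_{\mx}$ is consequently a rational function without poles on the smooth variety $M$. It is therefore regular.
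\end{proof}

\subsection{Refined estimates}

\begin{corollary}\label{cor:better}
If holomorphic functions separate the points of $M$, or if $\D_M$ consists of semisimple elements, then $\codim M_k\geq k+1$ for all $k\geq1$.
\end{corollary}

\begin{proof}
Theorem \ref{thm:estimate} handles the components of $M_k$ contained in $\delta^{-1}(0)$. At a point where $\delta\neq0$, Lemma \ref{lem:reduction} identifies the local codimension of $M_k$ in $M$ with that of $N_k$ in $N$. Under the first hypothesis, this is at least $2k\geq k+1$ by Proposition \ref{prop:nilpotent}(ii). Under the second, $\cO=\{0\}$ and $N_k$ is empty.
\end{proof}

\begin{proposition}\label{prop:criterion}
Fix $(\fl,\cO)$, and let $X$ be the normalization of $\ol{\cO}$. If the singular locus of $X$ has codimension greater than two, then $\codim M_1\geq2$ whenever $\D_M=\D_{\fl,\cO}$. Otherwise, there is a Hamiltonian $G$-variety $M$ with $\D_M=\D_{\fl,\cO}$ and $\codim M_1=1$.
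\end{proposition}

\begin{proof}
For the first assertion, repeat the previous proof with Proposition \ref{prop:nilpotent}(iii).

Suppose now that $X$ is singular along an orbit of codimension two. Let $X'\subset X$ be the open union of the orbits of codimension at most two. By homogeneity, $X'$ is analytically the product of a manifold and a surface near each singular point. By (D3), this surface has a rational double point. Repeatedly blowing up the reduced singular locus therefore gives an $L$-equivariant crepant resolution $R\too X'$ with non-empty exceptional divisor. The form $\Omega$ extends to $R$ by (D3). The extension is non-degenerate, because the top power of $\Omega$ trivializes the canonical sheaf of $X'$ and the resolution is crepant. Thus $R$ is a Hamiltonian $L$-variety with moment map $R\too\ol{\cO}$.

Let $P$ be the product of $R$ and the open subset $(L/[L,L])\times\z(\fl)_{\gen}$ of $T^*(L/[L,L])$. The moment map $\mu_P$ of the diagonal $L$-action takes values in $\z(\fl)_{\gen}+\ol{\cO}\subset\fl^{\prin}$. By Section \ref{sub:ham}, $G\times\fl^{\prin}$ is a symplectic subvariety of $T^*G=G\times\g$. Reducing $(G\times\fl^{\prin})\times P$ by the free diagonal action of $L$ gives the Hamiltonian $G$-variety
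\[M=G\times_LP,\qquad\mu([g:q])=\Ad_g(\mu_P(q)).\]
Its principal class is $\D_{\fl,\cO}$, and the exceptional divisor of $R$ gives a hypersurface contained in $M_1$.
\end{proof}

\section{The closed principal slice}\label{sec:slice}
We now identify $M_{\mx}$ with the saturation of $Y$, and determine which elements of $G$ carry one point of $Y$ to another. Together with Theorem \ref{thm:hartogs}, this yields Main Theorems \ref{mt:slice} and \ref{mt:reconstruction}.

\subsection{Conjugacy in a Slodowy slice}
Part (i) of the next result is due to Borho--Kraft \cite{BK}, whose degeneration of an orbit to its asymptotic cone underlies the proof. Part (ii) with $G_x$ in place of $G_x^{\circ}$ is due to Katsylo \cite{Katsylo}. We need the identity component, so we degenerate the cover $G/G_x^{\circ}$ instead; see \cite{Losev3,Fruh} for related uses of orbit covers.

\begin{proposition}\label{prop:katsylo}
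Let $x\in\g$ have an orbit of dimension $2m$.
\begin{itemize}
\item[\textup{(i)}] The closure of $\IC^{\times}Gx$ contains a nilpotent orbit of dimension $2m$.
\item[\textup{(ii)}] In the notation of Section \ref{sub:slodowy}, suppose that $x\in\cS$ and $\dim Ge=2m$. Then
\[\{g\in G:\Ad_g(x)\in\cS\}=QG_x^{\circ}.\]
\end{itemize}
\end{proposition}

\begin{proof}
Both statements are clear for $m=0$, so assume that $m\geq1$. Consider the quasi-finite morphism
\[G/G_x^{\circ}\times\IC^{\times}\too\g\times\IC,\qquad([g],t)\mapsto(t^2\Ad_g(x),t).\]
Let $C$ be the closure of its image, and let $\pi:\X\too C$ be the normalization of $C$ in the function field of the domain. Then $\pi$ is finite, and $\X$ is a normal affine variety of dimension $2m+1$. By Zariski's main theorem, $\X$ contains $G/G_x^{\circ}\times\IC^{\times}$ as an open subset.

The action of $G\times\IC^{\times}$ on this open subset extends to $\X$. The map $\pi$ is equivariant if $\IC^{\times}$ acts on $\g$ and $\IC$ with weights $2$ and $1$, respectively. The ring $\IC[C]$ is non-negatively graded with only constants in degree zero. The same holds for the domain $\IC[\X]$, which is integral over it. Hence $\X$ has a vertex $o$ that lies in every non-empty, closed, $\IC^{\times}$-stable subset.

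The set $\X_0\coloneqq\{t=0\}\subset\X$ contains $o$ and has pure dimension $2m$. A homogeneous invariant polynomial $P$ of degree $j>0$ satisfies $P(y)=t^{2j}P(x)$ for $(y,t)\in C$. Thus $\pi(\X_0)\subset\N\times\{0\}$. As $\pi$ is finite, $\X_0$ is a finite union of even-dimensional $G$-orbits. Each irreducible component of $\X_0$ is therefore the closure of an orbit of dimension $2m$, which proves (i). Moreover, distinct components meet in dimension at most $2m-2$.

We claim that $\X_0$ is irreducible. Grothendieck's connectedness theorem \cite[Expos\'e XIII, Th\'eor\`eme 2.1]{SGA2} gives the following: if $R$ is a complete Noetherian local domain and $t$ lies in its maximal ideal, then $\Spec(R/tR)$ cannot be disconnected by removing a closed subset of dimension less than $\dim R-2$. The completed local ring $R$ of $\X$ at $o$ is a domain because $\X$ is normal, and $\dim R-2=2m-1$. All components of $\X_0$ pass through $o$. If there were more than one, removing the pre-images of their pairwise intersections would disconnect $\Spec(R/tR)$. These pre-images have dimension at most $2m-2$, so the claim follows.

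Now assume the hypotheses of (ii). By the claim, $\X_0$ has just one orbit of dimension $2m$. It contains the finite set $\pi^{-1}(e,0)$, on which $G_e$ therefore acts transitively. Since $Q$ meets every component of $G_e$, it also acts transitively on this set.

Let $\Sigma\coloneqq\X\times_{\g}\cS$. The action map $G\times\Sigma\too\X$ is a base change of $G\times\cS\too\g$, and so is smooth of relative dimension $\dim G-2m$. It follows that $\Sigma$ is normal of pure dimension one, i.e. a smooth curve. Put
\[E\coloneqq\{[g]\in G/G_x^{\circ}:\Ad_g(x)\in\cS\}.\]
For $[g]\in E$, define $c_{[g]}:\IC^{\times}\too\Sigma$ by $c_{[g]}(t)\coloneqq([\lambda(t)g],t)$. Then $\pi(c_{[g]}(t))$ tends to $(e,0)$ as $t\to0$. Since $\pi$ is finite, $c_{[g]}$ extends to a section $\IC\too\Sigma$ of the function $t$. The image of this section is a closed irreducible curve, and hence a connected component of $\Sigma$.

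If two such sections agree at $0$, they have the same image and therefore agree at $1$. Thus $[g]\mapsto c_{[g]}(0)$ is an injection $E\too\pi^{-1}(e,0)$. It is $Q$-equivariant because $Q$ commutes with $\lambda$. We conclude that $E$ is the $Q$-orbit of the identity coset, which is (ii).
\end{proof}

\subsection{The saturation and the components}
From here on, $\cS=e+\g_f$, $Q$, and $Y=\mu^{-1}(\cS)$ are as in Section \ref{sub:main}.

\begin{proposition}\label{prop:saturation}
The set $Y$ is a closed, $Q$-invariant symplectic slice of codimension $2d$, and $GY=M_{\mx}$.
\end{proposition}

\begin{proof}
The first assertion follows from Sections \ref{sub:ham} and \ref{sub:slodowy}, since $\dim\cO_M=2d$. Any orbit meeting $\cS$ is transverse to it, and so has dimension at least $2d$. Hence $GY\subset M_{\mx}$.

Conversely, let $x\in\mu(M_{\mx})$. The closure of $\IC^{\times}Gx$ lies in the cone $\ol{\D_M}$, and it contains a nilpotent orbit of dimension $2d$ by Proposition \ref{prop:katsylo}(i). By (D2), the only such orbit in $\ol{\D_M}$ is $\cO_M$. Now \eqref{eq:cone} gives $x\in G\cS$.
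\end{proof}

Proposition \ref{prop:katsylo}(ii) thus applies to every point of $\mu(Y)$. For $y\in Y$ and $g\in G$, it gives
\begin{equation}\label{eq:relation}
gy\in Y\quad\Longleftrightarrow\quad g\in QG_{\mu(y)}^{\circ}.
\end{equation}

\begin{proposition}\label{prop:components}
The group $Q$ acts transitively on the set of connected components of $Y$. If $G=\GL_m$, or if $\mu(M)$ contains a regular semisimple element, then $Y$ is connected.
\end{proposition}

\begin{proof}
Let $Y_0$ and $Y_1$ be components whose saturations meet, so that $gy\in Y_1$ for some $y\in Y_0$ and $g\in G$. By \eqref{eq:relation}, $g=qa$ with $q\in Q$ and $a\in G_{\mu(y)}^{\circ}$. The orbit $G_{\mu(y)}^{\circ}y$ is a connected subset of $Y$, so $ay\in Y_0$. Hence $qY_0=Y_1$ and $GY_0=GY_1$. The saturations of the components are therefore open sets that are pairwise equal or disjoint. They cover the connected set $M_{\mx}$, so they all coincide. Transitivity follows.

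If $G=\GL_m$, then $Q$ is a product of general linear groups and is connected. Suppose instead that $\mu(M)$ contains a regular semisimple element. Then $e$ is regular, $Q=Z(G)$, and $\mu(y)$ is regular semisimple for some $y\in Y$. The maximal torus $G_{\mu(y)}$ is connected and contains $Q$, so $Q$ preserves the component through $y$. In both cases, transitivity forces $Y$ to be connected.
\end{proof}

Some hypothesis is needed for connectedness: for $\operatorname{SL}_2$ acting on $\IC^2$, the slice $Y$ consists of two points.

\subsection{The residual symmetry}
For $\xi\in\g$, let $v_{\xi}$ be the vector field on $Y$ defined by $\omega|_Y(v_{\xi},\cdot)=\dd(\mu^{\xi}|_Y)$.

\begin{proposition}\label{prop:commute}
The following hold.
\begin{itemize}
\item[\textup{(i)}] Let $y\in Y$ and $x=\mu(y)$. Then $\g=\g_x\oplus\g_f^{\perp}$, and $v_{\xi}(y)=\xi'y$, where $\xi'$ is the $\g_x$-component of $\xi$.
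\item[\textup{(ii)}] The components of $\mu$ Poisson-commute on $Y$.
\item[\textup{(iii)}] If they Poisson-commute on $\mu^{-1}(S)$ for a Poisson slice $S\subset\g$, then $\mu^{-1}(S)\subset M_{\mx}$.
\end{itemize}
\end{proposition}

\begin{proof}
Transversality and a dimension count give $\g=[\g,x]\oplus\g_f$. Taking annihilators yields $\g=\g_x\oplus\g_f^{\perp}$. We have $T_yY=\dd\mu_y^{-1}(\g_f)$, and so $\xi'y\in\ker\dd\mu_y\subset T_yY$. For $w\in T_yY$,
\[\dd\mu^{\xi}(w)=\langle\xi',\dd\mu_y(w)\rangle=\omega(\xi'y,w).\]
This proves (i). It also shows that $\dd\mu(v_{\xi})=0$, which is (ii).

In (iii), the Poisson structure of $S$ is zero at $\mu(p)$ for every $p\in\mu^{-1}(S)$, because $\mu:\mu^{-1}(S)\too S$ is Poisson. The transverse intersection $G\mu(p)\cap S$ is then zero-dimensional at $\mu(p)$. Thus $\dim G\mu(p)$ is the codimension of $S$ at $\mu(p)$, and is constant on each connected component of $\mu^{-1}(S)$. The saturation of such a component is open and so meets $M_{\mx}$. The constant is therefore $2d$.
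\end{proof}

\begin{proposition}\label{prop:trivial}
Let $x\in\mu(M_{\mx})$ and $\n(x)\coloneqq(T_x\ol{\D_M})^{\perp}$. Then
\[[\g_x,\g_x]\subset\n(x)\subset\g_p\subset\g_x\qquad\text{for all }p\in\mu^{-1}(x).\]
If $x\in\D_M$, then $\n(x)=[\g_{x_{\semi}},\g_{x_{\semi}}]_{x_{\nilp}}$.
\end{proposition}

\begin{proof}
Since $\mu(M)\subset\ol{\D_M}$, the image $\g_p^{\perp}$ of $\dd\mu_p$ lies in $T_x\ol{\D_M}$. This gives $\n(x)\subset\g_p$, and equivariance gives $\g_p\subset\g_x$.

The linear map $\ad$ sends $\ol{\D_M}$ into the variety of endomorphisms of $\g$ of rank at most $2d$. As $\ad_x$ has rank exactly $2d$, the tangent space to that variety at $\ad_x$ consists of the endomorphisms carrying $\ker\ad_x$ into $\operatorname{im}\ad_x$. Every $v\in T_x\ol{\D_M}$ therefore satisfies $[v,\g_x]\subset[\g,x]=\g_x^{\perp}$. Equivalently, $v$ annihilates $[\g_x,\g_x]$.

If $x\in\D_M$, then (D1) gives $\n(x)=\g_x\cap\z_x^{\perp}=[\g_{x_{\semi}},\g_{x_{\semi}}]_{x_{\nilp}}$.
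\end{proof}

This completes the proof of Main Theorem \ref{mt:slice}.

\subsection{Reconstruction}\label{sub:reconstruction}
The action map $G\times Y\too M_{\mx}$ is a surjective submersion. A holomorphic map on $G\times Y$ that is constant on its fibers therefore descends to $M_{\mx}$. The same is true for morphisms of varieties, by descent along smooth surjections.

\begin{proof}[Proof of Main Theorem \ref{mt:reconstruction}]
Let $u$ be a function on $Y$. By Proposition \ref{prop:commute}(i), $u$ commutes with all components of $\mu|_Y$ exactly when it is constant on every orbit $G_{\mu(y)}^{\circ}y$. By \eqref{eq:relation}, it has this property and is $Q$-invariant exactly when $u(gy)=u(y)$ whenever $y,gy\in Y$. Restrictions of $G$-invariant functions satisfy this condition. Conversely, if $u$ satisfies it, then $(g,y)\mapsto u(y)$ descends to an invariant function on $M_{\mx}$. That function extends to $M$ by Theorem \ref{thm:hartogs}, and the extension is unique and invariant because $M_{\mx}$ is dense. The Hamiltonian vector field of an invariant function lies in $\ker\dd\mu$, and so is tangent to $Y$. Restriction thus preserves Poisson brackets, proving (i).

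Now let $\varphi$ be as in (ii), and let $y\in Y$ and $\xi\in\g_{\mu(y)}$. By Proposition \ref{prop:commute}(i), $t\mapsto\exp(t\xi)y$ is an integral curve of $v_{\xi}$, and similarly in $Y'$. Since $\varphi$ intertwines these vector fields, $\varphi(\exp(t\xi)y)=\exp(t\xi)\varphi(y)$. Combining this with $Q$-equivariance and \eqref{eq:relation}, we get $\varphi(gy)=g\varphi(y)$ whenever $y,gy\in Y$. The formula
\[\Phi(gy)\coloneqq g\varphi(y)\]
therefore defines an equivariant morphism $\Phi:M_{\mx}\too M'_{\mx}$ with $\mu'\circ\Phi=\mu$. The same construction applied to $\varphi^{-1}$ gives its inverse.

Every tangent vector to $M$ at $y\in Y$ has the form $\xi y+v$ with $\xi\in\g$ and $v\in T_yY$. Equation \eqref{eq:moment} gives
\[\omega(\xi y+v,\eta y+w)=\langle\mu(y),[\xi,\eta]\rangle+\langle\xi,\dd\mu_y(w)\rangle-\langle\eta,\dd\mu_y(v)\rangle+\omega(v,w).\]
Each term on the right is preserved by $\varphi$, so $\Phi$ is symplectic.

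Finally, embed $M'$ as a closed submanifold (resp. subvariety) of some $\IC^r$. Theorem \ref{thm:hartogs} extends $\Phi$ to a map $M\too\IC^r$, whose image lies in $M'$ by density. The inverse of $\Phi$ extends in the same way. By density again, the two extensions are mutually inverse isomorphisms of Hamiltonian $G$-spaces, and no other equivariant extension of $\varphi$ exists.
\end{proof}

\end{document}
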